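# The p-adic Poincaré lemma and Kummer coverings

Claude

*Autonomous unpublished manuscript*

## Introduction.

A closed form of positive degree on a complex manifold becomes exact when the manifold is shrunk to a ball. Zariski open sets are too large for this, as the form $d\log t$ shows. That form does become divisible by $p^n$ on the covering $t=s^{p^n}$, and Beilinson [Be1] found that, p-adically, suitable coverings do the same for all nonconstant de Rham classes.

To be precise, let $K$ be a complete discretely valued field of characteristic 0 with perfect residue field of characteristic $p$, and let $O$ be the ring of integers of $\bar K$. A *pair* $(V,\bar V)$ consists of a reduced proper flat $O$-scheme $\bar V$ and a dense open subscheme $V$ which is a $\bar K$-variety. Let $R\Gamma^\natural_{\rm dR}(V,\bar V)$ be its Hodge-completed derived log de Rham cohomology over $O_K$, and let ${\rm A}_{\rm dR}$ be the completed derived de Rham algebra of $O/O_K$. The p-adic Poincaré lemma ([Be1] 3.3) asserts that
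$$ {\rm A}_{\rm dR}\otimes^L\mathbb Z/p^n\longrightarrow R\Gamma^\natural_{\rm dR}(V,\bar V)\otimes^L\mathbb Z/p^n \tag{0.1}$$
becomes a filtered quasi-isomorphism after sheafification in the h-topology. The p-adic period isomorphism of [Be1] is built from it.

The coverings used in [Be1] and [Bh1], and in the crystalline versions [Be2] and [Bh2], come from de Jong's alterations. For the cohomology of the structure sheaf, Bhatt and Lurie replaced alterations by finite surjective maps ([Bh3] 3.1). Their theorem says nothing about the branch loci or the Galois groups of these maps. There is also a Poincaré lemma on the pro-étale site of a rigid space ([S2], [GL]), but there one may localize in the p-adic topology as well.

In this article we determine how much localization (0.1) needs. The only obstruction turns out to be $d\log t$.

**Theorem.** *Let $\tau$ be a Grothendieck topology on the category of $\bar K$-varieties which is at least as fine as the Zariski topology. The $\tau$-sheafification of (0.1) is a filtered quasi-isomorphism if and only if the map $\kappa:\mathbb G_m\to\mathbb G_m$, $t\mapsto t^p$, is a $\tau$-covering.*

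So the Poincaré lemma holds in the étale topology, for singular varieties too, and it fails in the Zariski, Nisnevich and cdh topologies. Among the topologies considered, the coarsest one in which it holds is generated by Zariski coverings and $\kappa$.

The main step sharpens the theorem of Bhatt and Lurie for projective $O$-schemes. *Let $X$ be reduced, projective and flat over $O$, let $x$ be any point of $X_{\bar K}$, and let $Y$ be the normalization of $X$ in the maximal pro-$p$ étale covering of ${\rm Spec}\,\mathcal O_{X,x}$. Then*
$$O/p^n\xrightarrow{\ \sim\ }R\Gamma(Y,\mathcal O_Y/p^n).\tag{0.2}$$
Thus the finite coverings can be obtained by successively extracting $p$-th roots, and they can be kept étale over a prescribed point.

The argument runs as follows. In §1 we deduce from the norm residue theorem that a $\bar K$-algebra closed under $p$-th roots has no higher étale $\mathbb F_p$-cohomology, and we extend this to rings having only approximate roots. The rings of functions on $Y$ have approximate roots, since a small perturbation makes any function invertible over $x$. Hence both fibers of $Y$ are $\mathbb F_p$-acyclic. By Scholze's primitive comparison theorem, acyclicity of the generic fiber gives (0.2) in the almost sense, and acyclicity of the closed fiber removes the word "almost" (§2). In §3 we derive the theorem from a local statement, and give a concrete version for semi-stable pairs. The local statement is proved in §4, where we show that relative log forms vanish modulo $p$ in the limit over all compactifications.

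Throughout, $\mathfrak m$ is the maximal ideal of $O$ and $\bar k=O/\mathfrak m$. Varieties are reduced, separated and of finite type. For a complex $C$ we write $C/p^n$ for $C\otimes^L\mathbb Z/p^n$. Recall that flat $O$-schemes of finite type are finitely presented ([St] 053E).

## 1. Rings closed under p-th roots.

**1.1.** *Three known theorems.* For a ring $R$ put $R\Gamma(R):=R\Gamma(({\rm Spec}\,R)_{\text{ét}},\mathbb F_p)$, with cohomology groups $H^i(R)$. These commute with filtered colimits of rings. Call $R$ *acyclic* if $H^i(R)=0$ for $i>0$. We fix a primitive $p$-th root of unity $\zeta$ and use it to identify $\mathbb F_p$ with $\mu_p$ over $\bar K$. None of the following facts requires $R$ to be regular or noetherian.

(a) If $R$ is a semi-local $\bar K$-algebra, then $H^i(R)$, $i>0$, is spanned by cup products of Kummer classes of units. This is the theorem of Rost and Voevodsky [V], as extended to semi-local rings in [Ke] 7.8; see also [Ho].

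(b) If $(R,I)$ is a henselian pair, then $R\Gamma(R)\xrightarrow\sim R\Gamma(R/I)$ (Gabber [G]).

(c) If $(R,gR)$ is a henselian pair and $\hat R$ is the $g$-adic completion, then $R\Gamma(R[1/g])\xrightarrow\sim R\Gamma(\hat R[1/g])$ (Fujiwara–Gabber; see [BM] 1.18 for this generality).

**1.2.** The Stacks project proves that a ring in which every monic polynomial has a root is acyclic ([St], Étale Cohomology, section "Absolutely integrally closed vanishing"). We adapt its Mayer–Vietoris argument.

**Proposition.** *A $\bar K$-algebra $R$ in which every element is a $p$-th power is acyclic.*

*Proof.* The hypothesis passes to quotients and localizations.

(i) Suppose $R$ is a domain. Its local rings are acyclic by 1.1(a). So $H^i(R)$ is the Zariski cohomology of a constant sheaf on an irreducible space, and it vanishes for $i>0$.

(ii) In general we show, by induction on $i\ge1$, that every $\alpha\in H^i(R)$ vanishes. By (i), each prime ideal contains a finitely generated ideal $I$ such that $\alpha$ vanishes on $R/I$. The sets $V(I)$ are open in the constructible topology, which is compact. So finitely many of them cover ${\rm Spec}\,R$, and the intersection of the corresponding ideals is a nil ideal. It is therefore enough to show that a class vanishing on $R/I$ and on $R/J$ vanishes on $R/(I\cap J)$.

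We may assume $I\cap J=0$. There is an exact sequence
$$H^{i-1}(R/I)\oplus H^{i-1}(R/J)\to H^{i-1}(R/(I+J))\to H^i(R)\to H^i(R/I)\oplus H^i(R/J).$$
For $i>1$ its second term is zero by induction.

(iii) For $i=1$ we show that the first arrow is onto. Its target $\mu_p(R/(I+J))$ is generated by the elements $c=\zeta e+(1-e)$ with $e$ idempotent. Lift $e$ to $x\in R$. The elements $(1-x)^p$ and $x^p$ generate the unit ideal, and all elements of $R$ are $p$-th powers. Hence there are $a\in(1-x)R$ and $b\in xR$ with $a^p-b^p=1$. All the $a-\zeta^jb$ are then units, and the unit
$$u:=(a-\zeta b)/(a-b)$$
lifts $c$. Since $u^p\equiv1$ modulo $I+J$, there is $f\in R$ congruent to $u^p$ modulo $I$ and to $1$ modulo $J$. Write $f=h^p$. Then $u/h\in\mu_p(R/I)$ and $h\in\mu_p(R/J)$, and the product of their images is $c$. ∎

**1.3.** For $g\in R$ consider the condition

$(*)$ *for every $N$, each element of $R/g^N$ is a $p$-th power.*

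**Lemma.** *Suppose that $(R,gR)$ is henselian, that $R[1/g]$ is a $\bar K$-algebra, and that $(*)$ holds. Then $R[1/g]$ is acyclic.*

*Proof.* Set $R^*:={\rm colim}_m\prod_{N\ge m}R$. Each diagonal map $R\to\prod_{N\ge m}R$ has a retraction, so $H^i(R[1/g])\to H^i(R^*[1/g])$ is injective.

Products and quotients of henselian pairs are henselian, so $(R^*,gR^*)$ is henselian. The map from $R^*$ to its completion factors through $R':=R^*/\bigcap_m g^mR^*$. By 1.1(c), the map $H^i(R^*[1/g])\to H^i(R'[1/g])$ is injective.

Given a sequence $(r_N)$, choose $s_N$ with $s_N^p\equiv r_N$ modulo $g^N$. Then $(s_N)^p=(r_N)$ in $R'$. So every element of $R'[1/g]$ is a $p$-th power, and 1.2 applies. ∎

**1.4. Proposition.** *Let $B$ be an $O$-algebra and $g\in B$ a nonzerodivisor satisfying $(*)$. Suppose that $B$ is integrally closed in $B[1/g]$, and that either $p\in B^\times$ or $g=p$. Then $R\Gamma(B)\xrightarrow\sim R\Gamma(B[1/g])$.*

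*Proof.* Let $j:{\rm Spec}\,B[1/g]\hookrightarrow{\rm Spec}\,B$. The cone of $\mathbb F_p\to Rj_*\mathbb F_p$ is supported on $V(g)$ and commutes with ind-étale base change. So its cohomology does not change when $B$ is replaced by its henselization along $g$. This replacement preserves the hypotheses, because integral closure commutes with ind-étale base change.

Assume then that $(B,gB)$ is henselian. By 1.3, $B[1/g]$ is acyclic. Since $B$ is integrally closed in $B[1/g]$, a section over $B[1/g]$ of a finite étale $B$-scheme extends uniquely over $B$. Thus our map is bijective on $H^0$ and injective on $H^1$, and $H^1(B)=0$. For $i>1$ we have $H^i(B)=H^i(B/g)$ by 1.1(b). This group vanishes by 1.2 if $p\in B^\times$, and by the Artin–Schreier sequence if $g=p$. ∎

## 2. Kummer towers and coherent cohomology.

**2.1.** Let $X$ be a reduced projective flat $O$-scheme, and let $S$ be a nonempty finite set of points of $X_{\bar K}$. Call an open $W\subset X$ *large* if it is affine and contains $S$. Since $X$ is projective, the large opens cover $X$. They are stable under finite intersections.

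For $W$ large, let $\Sigma_W\subset\mathcal O(W)$ be the set of functions invertible at the points of $S$. The semi-local $\bar K$-algebra $A_0:=\Sigma_W^{-1}\mathcal O(W)$ does not depend on $W$. We assume that its spectrum is connected.

Let $A$ be a filtered union of connected finite étale $A_0$-algebras such that *every unit of $A$ is a $p$-th power*. The basic example is the maximal pro-$p$ étale extension of $A_0$. Indeed, if a unit of a connected Galois covering of $p$-power degree is not a $p$-th power, then adjoining its root gives a connected covering whose Galois closure again has $p$-power degree. Finite $A_0$-algebras are semi-local, so 1.1(a) gives
$$R\Gamma(A)=\mathbb F_p.\tag{2.1.1}$$

Let $Y$ be the normalization of $X$ in ${\rm Spec}\,A$. Over a large $W$ it is ${\rm Spec}\,B_W$, where $B_W$ is the integral closure of the image of $\mathcal O(W)$ in $A$. Since $A$ is integral over $A_0$, we have $A=\Sigma_W^{-1}B_W$. Using the finite quasi-coherent $\mathcal O_X$-subalgebras of $\mathcal O_Y$, write $Y=\varprojlim Y_\alpha$. Each $Y_\alpha$ is finite over $X$ and flat over $O$.

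**2.2. Lemma.** *Let $B\subset A$ be an $O$-subalgebra which is integrally closed in $A$, and put $Q:=B\cap A^\times$.*

*(i) Every element of $Q$ has a $p$-th root in $Q$. For $b\in B$ and $g\in Q$ there is an integer $c$ with $b+cg\in Q$. In particular, $(*)$ holds for $B$ and every $g\in Q$.*

*(ii) The Frobenius map $B/p^{1/p}\to B/p$ is bijective, and $B/\mathfrak mB$ is perfect.*

*(iii) ${\rm L}_{B/O}/p=0$.*

*Proof.* (i) A $p$-th root in $A$ of an element of $Q$ is integral over $B$, so it lies in $Q$. The elements $b$, $g$, $g^{-1}$ lie in a semi-local $\bar K$-subalgebra of $A$. Each of its finitely many maximal ideals contains $b+cg$ for at most one integer $c$, so a suitable $c$ exists. Applying this to $g^N$ gives $(*)$.

(ii) Frobenius is surjective by (i) with $g=p$. If $0\ne\pi\in O$ and $b^p\in\pi^pB$, then $b/\pi\in A$ is integral over $B$, so $b\in\pi B$. This gives injectivity in both cases.

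(iii) The ring $B$ is flat over $O$, and by (ii) the relative Frobenius of $B/p$ over $O/p$ is an isomorphism. The cotangent complex of a flat map with this property vanishes ([S1] 5.13). ∎

**2.3. Proposition.** *Each of the schemes $Y$, $Y_{\bar K}$, $Y_{\bar k}$ has étale $\mathbb F_p$-cohomology equal to $\mathbb F_p$, placed in degree 0.*

*Proof.* Let $W$ be large, $B=B_W$, and $g\in\Sigma_W$. By 2.2(i), the proposition in 1.4 applies to $(B,p)$ and to $(B[1/p],g)$. So
$$R\Gamma(B)\xrightarrow\sim R\Gamma(B[1/p])\xrightarrow\sim R\Gamma(B[1/pg]).$$
The colimit of the last term over $g$ is $R\Gamma(A)=\mathbb F_p$. Hence $R\Gamma(B)=R\Gamma(B[1/p])=\mathbb F_p$.

Cover $X$ by finitely many large opens. The Čech spectral sequence shows that $Y$ and $Y_{\bar K}$ have the cohomology of a simplex. Since $O$ is henselian, proper base change for the $Y_\alpha$ shows that $Y_{\bar k}$ has the same cohomology as $Y$. ∎

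**2.4. Theorem.** *For every $n$ one has $O/p^n\xrightarrow\sim R\Gamma(Y,\mathcal O_Y/p^n)$.*

We separate the statement into an almost part and a part in characteristic $p$, a strategy taken from [Bh3]. The passage to the limit in (a) follows [S4] IV.2.

*Proof.* It suffices to treat $n=1$. Let $N$ be the cone of the map. We show that $\mathfrak m\otimes_ON=0$ and $\bar k\otimes_O^LN=0$, which together give $N=0$.

(a) *The generic fiber.* The ideal $\mathfrak m$ is flat and equals $\mathfrak m^2$. So it is enough to show that $\mathfrak m$ kills the cohomology of $N$, i.e., that our map is an almost isomorphism.

Let $\mathcal Y_\alpha$ be the adic generic fiber of the p-adic completion of $Y_\alpha$. Since $Y_\alpha$ is proper, this is the analytification of $Y_{\alpha\bar K}$ over the completion of $\bar K$. For an open $W\subset X$, let $\mathcal Y_\alpha(W)$ be the generic fiber of the part lying over $W$, and put
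$$E(W):={\rm colim}_\alpha\,R\Gamma(\mathcal Y_\alpha(W)_{\text{ét}},\mathcal O^+/p).$$
There are natural maps
$$O/p\to R\Gamma(Y,\mathcal O_Y/p)\to E(X).\tag{2.4.1}$$

The primitive comparison theorem holds for proper, possibly singular, rigid spaces ([S3] 3.17). Together with the comparison of algebraic and analytic étale cohomology ([Hu] 3.7.2), it says that
$$H^i((Y_{\alpha\bar K})_{\text{ét}},\mathbb F_p)\otimes O/p\to H^i(\mathcal Y_{\alpha,\text{ét}},\mathcal O^+/p)$$
is an almost isomorphism. By 2.3, the composition in (2.4.1) is therefore an almost isomorphism.

It remains to see that the second arrow is one as well. Using a finite covering by large opens, we reduce to the map $B/p\to E(W)$, where $W$ is large and $B=B_W$. Let $\hat B$ be the p-adic completion. By 2.2(ii) and [S1] 5.6, the ring $\hat B[1/p]$ is perfectoid and $\hat B$ is almost equal to its subring of power-bounded elements.

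Let $\mathcal Y(W)$ be the affinoid perfectoid space defined by $\hat B[1/p]$ and the integral closure of $\hat B$. Since $\hat B$ is the completed colimit of rings of definition of the $\mathcal Y_\alpha(W)$, one has $\mathcal Y(W)\sim\varprojlim\mathcal Y_\alpha(W)$ ([SW] 2.4.2). The étale sheaf $\mathcal O^+/p$ on $\mathcal Y(W)$ is the colimit of the pullbacks of the sheaves $\mathcal O^+/p$ on the $\mathcal Y_\alpha(W)$. This is seen on stalks, because the residue fields at finite level have dense union in the residue field of the limit.

Étale cohomology commutes with such limits ([S1] 7.17, 7.18), so $E(W)=R\Gamma(\mathcal Y(W)_{\text{ét}},\mathcal O^+/p)$. The higher étale cohomology of $\mathcal O^+$ on an affinoid perfectoid space is almost zero ([S1] 7.13). Hence $B/p\to E(W)$ is an almost isomorphism.

(b) *The closed fiber.* Since $Y$ is flat over $O$,
$$\bar k\otimes^L_ON={\rm Cone}\big(\bar k\to R\Gamma(Y_{\bar k},\mathcal O)\big)/p.$$
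Put $H^i:=H^i(Y_{\bar k},\mathcal O)$. The scheme $Y_{\bar k}$ is perfect by 2.2(ii), so the Frobenius $\varphi$ is bijective on $H^i$.

The images of the groups $H^i(Y_{\alpha\bar k},\mathcal O)$ are finite-dimensional $\varphi$-stable subspaces which exhaust $H^i$. On each of them $\varphi$ is injective, hence bijective. Since $\bar k$ is algebraically closed, each of them has a basis of $\varphi$-fixed vectors. Therefore $\varphi-1$ is surjective on $H^i$, and $H^i=(H^i)^{\varphi=1}\otimes_{\mathbb F_p}\bar k$.

The Artin–Schreier sequence now identifies $(H^i)^{\varphi=1}$ with $H^i((Y_{\bar k})_{\text{ét}},\mathbb F_p)$. By 2.3 we get $R\Gamma(Y_{\bar k},\mathcal O)=\bar k$, as required. ∎

*Remark.* If $X$ is integral and $S$ is its generic point, one can take for $A$ the maximal pro-$p$ extension of the function field.

## 3. The Poincaré lemma.

**3.1.** *The formulation.* We follow [Be1] 3.1–3.3. A pair $(V,\bar V)$, with $j:V\hookrightarrow\bar V$, carries the étale log structure $\mathcal O_{\bar V}\cap j_*\mathcal O_V^\times$. Its derived log de Rham complex over $O_K$ has graded pieces
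$${\rm gr}^m_F\,L\Omega^\cdot_{(V,\bar V)}=(L\Lambda^m{\rm L}_{(V,\bar V)/O_K})[-m],$$
where ${\rm L}$ is Gabber's log cotangent complex. The complex $R\Gamma^\natural_{\rm dR}(V,\bar V)$ is its cohomology on $\bar V_{\text{ét}}$. Hodge completions are understood as projective systems of quotients by the $F^m$, so filtered quasi-isomorphisms are detected on graded pieces. Put
$$D^m(V,\bar V):={\rm Cone}\big({\rm gr}^m_F{\rm A}_{\rm dR}\to{\rm gr}^m_FR\Gamma^\natural_{\rm dR}(V,\bar V)\big).$$

By Nagata's theorem every variety $V$ belongs to a pair. Taking the closure of a graph, one can arrange that finitely many given maps from $V$ to the open parts of pairs extend to maps of pairs. So pairs form a base, in the sense of [Be1] 2.1, for *every* topology $\tau$ on $\bar K$-varieties, and presheaves on pairs have $\tau$-sheafifications.

We say that *the Poincaré lemma holds for $\tau$* if the $\tau$-sheafification of (0.1) is a filtered quasi-isomorphism. Explicitly, this means the following. For every $\alpha\in H^q(D^m(V,\bar V)/p^n)$, the maps $V'\to V$ underlying those maps of pairs $(V',\bar V')\to(V,\bar V)$ which kill $\alpha$ form a $\tau$-covering.

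The condition says that $p$ is invertible on the sheafification of each $D^m$, so it does not depend on $n$. For the h-topology one may use semi-stable pairs alone ([Be1] 2.6), and the condition is then the theorem of [Be1] 3.3.

**3.2.** *Models.* Fix a variety $V$ and a point $x\in V$. Let $A$ be the maximal pro-$p$ étale extension of $\mathcal O_{V,x}$.

A *$p$-neighborhood* of $x$ is a torsor $U$ for a finite $p$-group over an affine open neighborhood of $x$, together with a $V$-map ${\rm Spec}\,A\to U$ such that $\mathcal O(U)\to A$ is injective. Every finite Galois subextension of $A$ spreads out to a $p$-neighborhood; for injectivity one discards the irreducible components of $V$ that miss $x$. Thus $A$ is the filtered union of the rings $\mathcal O(U)$.

A *model* is a pair $(U,X)$ where $U$ is a $p$-neighborhood and $X$ is projective. Morphisms of models are maps of pairs compatible with the maps from ${\rm Spec}\,A$. There is at most one morphism between two models, since $X$ is reduced and separated and ${\rm Spec}\,A$ has dense image in it. The fiber $S$ of $U$ over $x$ is finite, and the triple $(X,S,A)$ is as in 2.1.

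**Lemma.** *Let $Z$ be a proper $O$-scheme of finite presentation. Every $O$-map ${\rm Spec}\,A\to Z$ extends to a map $X\to Z$ for some model $(U,X)$. One can require $\mathcal O(U)$ to contain a given finite subset of $A$.*

*Proof.* By finite presentation, the map factors through some $U$ such that $\mathcal O(U)$ contains the given subset. Let $X'$ be the closure of the affine variety $U$ in a projective space over $O$. The closure of the graph of $U\to Z$ in $X'\times Z$ is proper over $X'$ and is an isomorphism over $U$. So it is dominated by a $U$-admissible blowup $X$ of $X'$ ([St] 081T). Then $(U,X)$ is the desired model. ∎

Applying the lemma to products, we see that the models form a cofiltered system. We also see that the model in the lemma can be taken to map to any given model.

**3.3. Theorem** (local Poincaré lemma). *For all $q,m,n$ one has*
$${\rm colim}\ H^q(D^m(U,X)/p^n)=0,$$
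*where the colimit is taken over all models $(U,X)$.*

The proof occupies §4.

**3.4.** *Proof of the theorem of the introduction.*

(a) Suppose $\kappa$ is a $\tau$-covering. A $\mu_p$-torsor is Zariski locally a pullback of $\kappa$, so it is a $\tau$-covering. A torsor for a finite $p$-group is a composition of $\mu_p$-torsors, so it is a $\tau$-covering too.

Let $\alpha\in H^q(D^m(V,\bar V)/p^n)$ and $x\in V$. By 3.2 and 3.3 there is a model $(U_x,X_x)$ which maps to $(V,\bar V)$ and kills $\alpha$. Each $U_x$ is a $\tau$-covering of a Zariski neighborhood of $x$. Hence the family $\{U_x\to V\}$ is a $\tau$-covering, and the Poincaré lemma holds for $\tau$.

(b) Suppose the Poincaré lemma holds for $\tau$. Put $\Omega:=\Omega_{O/O_K}$. By Fontaine's theorem ([Be1] 1.3), we have ${\rm L}_{O/O_K}=\Omega$, the group $\Omega$ is $p$-divisible, and $d\log:\mu_{p^\infty}\to\Omega$ has finite kernel. So ${\rm gr}^1_F{\rm A}_{\rm dR}/p^n$ is the $p^n$-torsion subgroup $\Omega_{p^n}$, placed in degree 0. Choose $n$ with $d\log(\mu_{p^n})\ne0$. Then $d\log$ factors as
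$$\mu_{p^n}\twoheadrightarrow\mu_{p^r}\hookrightarrow\Omega_{p^n},\qquad r\ge1.$$

Consider the class of $d\log t$ in $H^1({\rm gr}^1_FR\Gamma^\natural_{\rm dR}(\mathbb G_m,\mathbb P^1_O)/p^n)$. For every pair, the group $H^1({\rm gr}^1_FR\Gamma^\natural_{\rm dR}/p^n)$ injects into $H^1(D^1/p^n)$. So $\mathbb G_m$ has a $\tau$-covering by maps $u:V\to\mathbb G_m$ underlying maps of pairs which kill this class.

Let $\mathcal A^\natural_{\rm dR}$ be the h-sheafification of $R\Gamma^\natural_{\rm dR}$. The Poincaré lemma for the h-topology, together with the agreement of h-cohomology and étale cohomology for torsion coefficients ([Be1] 2.4), gives
$$H^1(V_{\rm h},{\rm gr}^1_F\mathcal A^\natural_{\rm dR}/p^n)=H^1(V_{\text{ét}},\Omega_{p^n}).$$
The proof of the lemma in [Be1] 3.6 shows that, for $V=\mathbb G_m$, the class of $d\log t$ in this group is the image under $d\log$ of the Kummer class of $t$. Pulling back, we find that the Kummer class of each of our units $u$ has zero image in $H^1(V_{\text{ét}},\Omega_{p^n})$.

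The functor $H^0(V,\cdot)$ is exact on constant sheaves. So $H^1(V_{\text{ét}},\mu_{p^r})$ injects into $H^1(V_{\text{ét}},\Omega_{p^n})$, and $u$ is a $p^r$-th power. Thus every member of our covering factors through $\kappa$, and $\kappa$ is a $\tau$-covering. ∎

*Remarks.* (i) Every Nisnevich or cdh covering of $\mathbb G_m$ has a section over the generic point, and $\kappa$ has none. So the Poincaré lemma fails for these topologies.

(ii) Let $\mathcal A^\natural_{\text{ét}}$ be the étale sheafification of $R\Gamma^\natural_{\rm dR}$. The theorem gives
$$R\Gamma(V_{\text{ét}},\mathbb Z/p^n)\otimes^L{\rm A}_{\rm dR}\xrightarrow\sim R\Gamma(V_{\text{ét}},\mathcal A^\natural_{\text{ét}})/p^n.$$
So the identification with étale cohomology in [Be1] 3.5 has a counterpart on the étale site itself.

**3.5.** *Semi-stable pairs.* For a semi-stable pair, let $\Omega^a_{\langle V,\bar V\rangle}$ be the vector bundle of relative log $a$-forms ([Be1] 4.1, 4.2). The theorem in [Be1] 4.3 provides an h-covering on which their cohomology dies modulo $p$, apart from the constants. The next statement says that any map factoring through one fixed étale neighborhood has this effect. It does not depend on §4.

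**Proposition.** *Let $(V,\bar V)$ be a connected strict semi-stable pair over $\bar K$ with $\bar V$ projective, let $x\in V$, and let $n\ge1$. There is a $p$-neighborhood $U$ of $x$ with the following property. If $f:(V',\bar V')\to(V,\bar V)$ is a map of semi-stable pairs and $V'\to V$ factors through $U$, then the pullback maps on*
$$(\tau_{>0}R\Gamma(\bar V,\mathcal O))/p^n\qquad\text{and}\qquad R\Gamma(\bar V,\Omega^a_{\langle V,\bar V\rangle})/p^n,\quad a>0,$$
*vanish in $D(O/p^n)$.*

*Proof.* The $p$-neighborhoods are cofiltered, so we may treat the two assertions separately.

Apply 2.4 with $X=\bar V$ and $S=\{x\}$. The complex $\tau_{>0}R\Gamma(\bar V,\mathcal O)={\rm Cone}(O\to R\Gamma(\bar V,\mathcal O))$ is perfect. Hence, for some $\alpha$, its map to ${\rm Cone}(O\to R\Gamma(Y_\alpha,\mathcal O))$ vanishes modulo $p^n$. Choose $U$ through which ${\rm Spec}\,A\to Y_\alpha$ factors. Since $\bar V'$ is normal and $Y_\alpha$ is finite over $\bar V$, the map $V'\to U\to Y_\alpha$ extends to $\bar V'$. This proves the first assertion.

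For the second we extract roots of coordinates, as in [Bh2] §10. Let $y$ be a point of the closed fiber. By strictness and [Be1] 4.1, the log structure is generated by constants and by local equations of finitely many Cartier divisors disjoint from $V$. These divisors are principal on some large $W$ containing $y$. A function on $W$ becomes invertible at both $x$ and $y$ after adding a suitable constant from $O$. So, after shrinking $W$, the bundle $\Omega^1_{\langle V,\bar V\rangle}|_W$ is generated by finitely many forms $d\log u$, with $u\in\mathcal O(W)$ invertible on $W\cap V$.

Finitely many such $W$ cover $\bar V$. Choose $U$ which maps into all of them and on which every $u$ has a $p^n$-th root $v$. By normality, $v$ extends to a section of the log structure on $f^{-1}(W)$, and $f^*d\log u=p^nd\log v$. The bundle $\Omega^1_{\langle V',\bar V'\rangle}$ has no $p$-torsion, so the map $f^*\Omega^1_{\langle V,\bar V\rangle}\to\Omega^1_{\langle V',\bar V'\rangle}$ is globally divisible by $p^n$. The same then holds for its exterior powers, and the assertion follows. ∎

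## 4. Proof of the local Poincaré lemma.

**4.1.** *Reduction to stalks.* We keep the notation of 3.2, denote the models by $(U_i,X_i)$, and let $S_i$ be the fiber of $U_i$ over $x$. It suffices to treat $n=1$. Fix $m$, and put
$$N_i:={\rm Cone}(O\to R\Gamma(X_i,\mathcal O))/p,$$
$$\mathcal K_i:={\rm Cone}\big(\mathcal O_{X_i}\otimes^L_O{\rm gr}^m_F{\rm A}_{\rm dR}\to{\rm gr}^m_FL\Omega^\cdot_{(U_i,X_i)}\big)/p.$$
There are natural exact triangles
$$N_i\otimes^L_O{\rm gr}^m_F{\rm A}_{\rm dR}\to D^m(U_i,X_i)/p\to R\Gamma(X_{i,\text{ét}},\mathcal K_i).\tag{4.1.1}$$

By 2.4, applied to $(X_i,S_i,A)$, every class in $H^q(N_i)$ dies on one of the schemes $Y_\alpha$. By 3.2, some transition map $X_j\to X_i$ factors through $Y_\alpha$. So the first term of (4.1.1) vanishes in the colimit.

Consider the third term. The cohomology sheaves $\mathcal H^q\mathcal K_i$ are $\mathbb F_p$-sheaves supported on the closed fiber of $X_i$. That fiber is covered by $\dim V+1$ affines, each of $p$-cohomological dimension at most 1. So the spectral sequences
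$$H^r(X_{i,\text{ét}},\mathcal H^q\mathcal K_i)\Rightarrow H^{r+q}(X_{i,\text{ét}},\mathcal K_i)$$
converge and are concentrated in $0\le r\le\dim V+1$.

The limit of the toposes $X_{i,\text{ét}}$ is coherent, hence has enough points. The colimit of the groups $H^r(X_{i,\text{ét}},\mathcal H^q\mathcal K_i)$ is its cohomology with coefficients in the colimit of the pullbacks of the $\mathcal H^q\mathcal K_i$ ([SGA4] VI, §§8–9). It therefore remains to prove that
$${\rm colim}\ (\mathcal K_i)_{y_i}=0\tag{4.1.2}$$
for every compatible system of geometric points $y_i$ of the $X_i$. We may assume that they lie in the closed fibers.

**4.2.** *The local ring.* What follows is a variant of the description of local rings of relative Riemann–Zariski spaces; cf. [T].

Let $B\subset A$ be the filtered union of the rings $\mathcal O(W)$, over all $i$ and all affine opens $W\subset X_i$ containing $S_i$ and the image of $y_i$. Put $Q:=B\cap A^\times$. The colimit $R_0$ of the Zariski local rings at the $y_i$ is a localization of $B$ at a prime containing $p$. The colimit $R$ of the strict local rings is a strict henselization of $R_0$. Elements of $Q$ are nonzerodivisors in $B$, and hence, by flatness, in $R_0$ and $R$.

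**Lemma.** *(i) $B$ is integrally closed in $A$.*

*(ii) For $b\in B$ and $q\in Q$, one of $b$, $q$ divides the other in $R_0$.*

*Proof.* Let $a\in A$, and let $W\subset X_i$ be as above. By 3.2, $a$ extends to a map $(s_0:s_1):X_j\to\mathbb P^1_O$, with $a=s_0/s_1$, for some $X_j$ over $X_i$. Let $W'\subset X_j$ be the preimage of $W$. Identities between sections of line bundles on $W'$ can be checked on ${\rm Spec}\,A$.

(i) Suppose $a^r+c_1a^{r-1}+\dots+c_r=0$ with $c_l\in\mathcal O(W)$. Then $s_0^r+c_1s_0^{r-1}s_1+\dots+c_rs_1^r=0$ on $W'$. So $s_1$ has no zeros on $W'$, and $a$ is regular there. Restricting to an affine open of $W'$ that contains $S_j$ and the image of $y_j$, we get $a\in B$.

(ii) Take $b,q\in\mathcal O(W)$ and $a=b/q$. Then $qs_0=bs_1$ on $W'$, and one of $s_0$, $s_1$ is invertible at $y_j$. ∎

By (i), the lemma in 2.2 applies to $B$. Since $R$ is ind-étale over $B$, we get
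$${\rm L}_{R/O}/p=0.\tag{4.2.1}$$

**4.3.** *The log structure.* Let $M\subset R$ be the colimit of the stalks at $y_i$ of the log structures of the $(U_i,X_i)$.

**Lemma.** *(i) $M=R^\times Q$, and this is the set of all divisors in $R$ of elements of $Q$.*

*(ii) $M$ is the log structure associated with a map $P\to R$, where $P$ is a uniquely $p$-divisible integral monoid.*

*Proof.* (i) An element of $Q$ is invertible on some $U_j$, so $R^\times Q\subset M$.

Next let $f\in M$ come from level $i$, and let $W\subset X_i$ be as in 4.2. By prime avoidance there is $g\in\mathcal O(W)$ which vanishes on $W\smallsetminus U_i$ and is invertible at $S_i$. Then $g\in Q$. The element $f$ is invertible wherever $g$ is, so it divides a power of $g$.

It remains to show that a divisor $f\in R$ of an element of $Q$ lies in $R^\times Q$. Put $\mathfrak n:=\bigcap_{q\in Q}qR_0$. We claim that
$$R_0\smallsetminus\mathfrak n=R_0^\times Q.\tag{4.3.1}$$
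No $q\in Q$ lies in $pqR_0$, because $q$ is a nonzerodivisor and $p$ is not a unit. Since $pq\in Q$, this gives the inclusion $\supset$.

Conversely, every element of $R_0$ is a unit multiple of some $b\in B$. If $b\notin\mathfrak n$, then by 4.2(ii) there are $q\in Q$ and $r\in R_0$ with $q=br$. By 2.2(i) there is an integer $c$ with $b+cpq\in Q$. This element equals $b(1+cpr)$, a unit multiple of $b$. So (4.3.1) holds.

By (4.3.1) and 4.2(ii), the ideal $\mathfrak n$ is prime and $R_0/\mathfrak n$ is a valuation ring. Its strict henselization $R/\mathfrak nR$ is then a valuation ring with the same value group ([St] 0ASK). The image of $f$ in it is nonzero, since $f$ divides an element of $Q$. So $f\equiv\varepsilon q$ modulo $\mathfrak nR$ for some $\varepsilon\in R^\times$ and $q\in Q$. As $\mathfrak nR\subset pqR$, we conclude that $f\in R^\times q$.

(ii) Let $P$ be the monoid of sequences $(s_0,s_1,\dots)$ in $M$ with $s_{l+1}^p=s_l$, mapped to $R$ by $s\mapsto s_0$. It is uniquely $p$-divisible. It is integral because $M$ consists of nonzerodivisors. The preimage of $R^\times$ in $P$ is $P^\times$, so it suffices to check that $P/P^\times\to M/R^\times$ is bijective.

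Surjectivity follows from (i), since $Q$ is $p$-divisible by 2.2(i). For injectivity, suppose $s_0R=s'_0R$. By (i) and 4.2(ii), for each $l$ one of $s_l$, $s'_l$ divides the other. The $p^l$-th power of the quotient is a unit, so the quotient is a unit. The ratios $s_l/s_l'$ then form an element of $P^\times$. ∎

**4.4.** *End of the proof.* We use the following properties of Gabber's cotangent complex ([Ol] §8; see also [Bh2] §6).

- It commutes with filtered colimits and has transitivity triangles.
- It does not change on passing to associated log structures.
- It equals the ordinary cotangent complex when the map of monoids is the identity.
- For an integral monoid $P$ one has ${\rm L}_{(O[P],P)/O}=O[P]\otimes^L_{\mathbb Z}P^{\rm gp}$.

Take $P$ as in 4.3(ii), and set $T:=O[P]$. The ring $\mathbb F_p[P]$ is perfect, so ${\rm L}_{T/O}/p=0$. The group $P^{\rm gp}$ is a $\mathbb Z[1/p]$-module, so ${\rm L}_{(T,P)/O}/p=0$. Consider the transitivity triangles
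$$R\otimes^L_T{\rm L}_{T/O}\to{\rm L}_{R/O}\to{\rm L}_{R/T},$$
$$R\otimes^L_T{\rm L}_{(T,P)/O}\to{\rm L}_{(R,M)/O}\to{\rm L}_{R/T}.$$
The first one and (4.2.1) give ${\rm L}_{R/T}/p=0$. The second then gives ${\rm L}_{(R,M)/O}/p=0$.

By transitivity for $O_K\to O\to(R,M)$, the map
$$R\otimes^L_O{\rm L}_{O/O_K}\to{\rm L}_{(R,M)/O_K}$$
is a quasi-isomorphism modulo $p$. Derived exterior powers commute with base change, so the same holds after applying $L\Lambda^m$. The cone of the resulting map modulo $p$, shifted by $-m$, is the colimit in (4.1.2). That colimit is therefore zero, and the theorem in 3.3 is proved. ∎
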